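\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\cM{\mathcal M(\Omega)}
\def\cB{\mathcal B}
\def\sE{\mathscr E}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Entropy density and analyticity of the pressure]{Analytic criteria for the density of ergodic states in the graph of the entropy map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be an action of $\Z^l$ or $(\N\cup\{0\})^l$ on a compact metrizable space $\Omega$, with several invariant states and a finite upper semi-continuous entropy map. Comman proved that the ergodic states are dense in the graph of the entropy map, a property called (D), if and only if the pressure $P$ is Gateaux differentiable on certain dense subsets of $C(\Omega)$. We show that differentiability can be replaced by analyticity, with no further hypothesis. Given any Banach space $W$ compactly and densely embedded in $C(\Omega)$, (D) holds if and only if there is a Hilbert space $V$, embedded in the same way, such that $P(f+g)$ is real analytic on $W\times(V\setminus\{0\})$ and entire in $f$. Furthermore, $P$ is entire on some such Hilbert space if and only if (D) holds and the measure of maximal entropy is unique. The corresponding level-1 rate functions can be made analytic with positive definite Hessian. We also characterize (D) by differentiability along segments, and by a large deviation property with no condition on the rate function. Two counterexamples show the limits of these results.
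\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\tau$ is a continuous action of $\Z^l$ or $(\N\cup\{0\})^l$ on a non-empty compact metrizable space $\Omega$. The space $C(\Omega)$ of real continuous functions carries the uniform norm $\|\cdot\|$, and the set $\cM$ of Borel probability measures carries the weak-$^*$ topology. We write $K$ for the set of invariant elements of $\cM$, $\sE$ for the set of ergodic ones, $h$ for the entropy map and $P$ for the pressure. Except in Proposition \ref{usc}, we suppose that $K$ has more than one point and that $h$ is finite and upper semi-continuous. The subject of this paper is the property
\[
\textrm{(D)}\qquad \{(\nu,h(\nu)):\nu\in\sE\}\ \textrm{ is dense in }\ \{(\mu,h(\mu)):\mu\in K\}.
\]

Israel and Phelps \cite{IP} related (D) to the Gateaux differentiability of $P$ on generic finite dimensional subspaces (see also \cite{Is}). Building on their work, Comman (\cite{Co}, Theorem 1; see also \cite{Co2}) proved that for each non-empty $\sigma$-compact set $\Sigma\subset C(\Omega)$, (D) holds if and only if some infinite dimensional dense vector space $V$ has the property that $f+g$ has a unique equilibrium state whenever $f\in\Sigma$ and $g\in V\setminus\{0\}$. This compares (D) with Kifer's condition for large deviations \cite{Ki}. It also gives criteria in terms of the essential strict convexity of level-1 rate functions.

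These statements concern the first derivative of $P$ only. In the model case of a mixing subshift of finite type much more is true, since $P$ is real analytic on the Banach spaces of H\"older functions \cite{Ru}. That theorem comes from the spectral gap of a transfer operator, and (D) provides nothing of the kind. It is therefore natural to ask how much regularity (D) really implies. For finitely many potentials, the pressure function can be prescribed almost freely: this was shown by Kucherenko and Quas \cite{KQ} for full shifts and by Hou, Lin and Tian \cite{HLT} for transitive subshifts of finite type. A dense subspace is a different matter, because the restriction of $P$ to it determines $P$.

We prove that (D) implies analyticity. The space $V$ can be chosen to be a Hilbert space, with $P(f+g)$ jointly analytic and entire in $f$ (Theorem \ref{main}). The point $g=0$ can be included at any given potential with a unique equilibrium state (Theorem \ref{origin}). In particular, the existence of a densely embedded Banach space on which $P$ is analytic is equivalent to (D) together with the uniqueness of the measure of maximal entropy (Corollary \ref{mme}). In contrast with \cite{Co}, the point $g=0$ cannot always be included along a compact set of such potentials (Proposition \ref{segment}). We also weaken the conditions needed to recover (D). Segments replace the affine subspaces of all finite dimensions used in \cite{Co}, and a level-2 criterion is obtained without any hypothesis on the rate function.

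Section \ref{prelim} collects the background, Section \ref{results} contains the statements and Section \ref{proofs} the proofs. Two realization theorems, needed only for the counterexamples, are recalled in Appendix A.

\section{Preliminaries}\label{prelim}

\subsection{Thermodynamic formalism}\label{thermo}
We refer to \cite{Ru} for the following facts. The map $h$ is non-negative, bounded and affine. If $\Lambda$ is a Borel probability measure on $K$ with barycentre $\mu$, then $h(\mu)=\int h\,d\Lambda$. Each $\mu\in K$ is the barycentre of such a measure carried by $\sE$. We have
\[
P(f)=\max_{\mu\in K}\{h(\mu)+\mu(f)\},
\]
so that $P$ is convex and $1$-Lipschitz. The maximizers are the equilibrium states for $f$, and at least one of them is ergodic. If $t\mapsto P(f+tw)$ is differentiable at $0$, its derivative there equals $\mu(w)$ for every equilibrium state $\mu$ for $f$. When this happens for a dense set of $w$, the equilibrium state is thus unique. A unique equilibrium state for $f$ is denoted by $\mu_f$.

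For $w\in C(\Omega)$ put $\osc(w)=\max_{\mu\in K}\mu(w)-\min_{\mu\in K}\mu(w)$. These two extrema are the asymptotic slopes of $t\mapsto P(f+tw)$. Hence this function is affine if and only if $\osc(w)=0$.

The empirical measures are
\[
E_N(\xi)=N^{-l}\sum_{x\in\{0,\dots,N-1\}^l}\delta_{\tau^x\xi}.
\]
For $\nu\in\sE$ they converge to $\nu$ in $\nu$-probability, by the mean ergodic theorem.

\subsection{Convex analysis}\label{convex}
We write $|\cdot|$ for the Euclidean norm on $\R^n$ or $\C^n$, and $x\cdot y=\sum x_ky_k$, without complex conjugation. For $f,f_1,\dots,f_n\in C(\Omega)$, the Legendre-Fenchel transform of $t\mapsto P(f+\sum t_kf_k)-P(f)$ is
\begin{equation}\label{rate}
I_{f,(f_1,\dots,f_n)}(x)=P(f)-\max\{h(\mu)+\mu(f):\mu\in K,\ (\mu(f_k))_k=x\},
\end{equation}
with $\max\emptyset=-\infty$ (\cite{Co}, Lemma 10). A proper convex function on $\R^n$ has a subgradient at each point of the relative interior of its effective domain (\cite{Ro}, Theorem 23.4).

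\subsection{Large deviations}\label{ld}
Consider a net $(\Lambda_\alpha,t_\alpha)$, where $\Lambda_\alpha$ is a Borel probability measure on $\cM$ and $0<t_\alpha\to0$. We say that it \emph{generates the pressure at $f$} if
\[
\lim_\alpha t_\alpha\log\int e^{\mu(g)/t_\alpha}\Lambda_\alpha(d\mu)=P(f+g)-P(f)\qquad\textrm{for all }g\in C(\Omega).
\]
It satisfies a \emph{large deviation principle} if there is a lower semi-continuous function $I:\cM\to[0,+\infty]$ such that $\limsup t_\alpha\log\Lambda_\alpha(A)\le-\inf_AI$ for closed $A$ and $\liminf t_\alpha\log\Lambda_\alpha(O)\ge-\inf_OI$ for open $O$.

Under (D), each net generating the pressure at $f$ satisfies such a principle, with $I(\mu)=P(f)-h(\mu)-\mu(f)$ on $K$ and $I=+\infty$ elsewhere (\cite{Co3}, Theorem 5.2; \cite{Co}, Theorem 1). The level-1 rate function of its image under $\mu\mapsto(\mu(f_k))_k$ is then (\ref{rate}).

\subsection{Analytic functions}\label{analytic}
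A function on a real Banach space $X$ is \emph{entire} if it extends holomorphically to the whole complexification $X_\C$. It is \emph{real analytic} on an open set if it extends holomorphically near each point of this set. Locally uniform limits of holomorphic functions are holomorphic.

A Banach space contained in $C(\Omega)$ is called \emph{admissible} if the inclusion is a compact operator with dense range. Every $\sigma$-compact set $\Sigma\subset C(\Omega)$ lies in an admissible space. Indeed, add a countable dense set to $\Sigma$, write the result as a union of compact sets $\Sigma_k$, and choose $r_k>0$ with $r_k\sup_{f\in\Sigma_k}\|f\|\to0$. The closed absolutely convex hull of $\bigcup_kr_k\Sigma_k$ is compact, and it is the unit ball of a complete norm on its span.

\section{Results}\label{results}

\begin{theorem}\label{main}
Let $W$ be an admissible Banach space and let $f_0\in C(\Omega)$. The following conditions are equivalent.
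\begin{itemize}
\item[$(i)$] Property \textnormal{(D)} holds.
\item[$(ii)$] The pairs $(f,g)$ such that $t\mapsto P(f+tg)$ is differentiable on $]-1,1[$ are dense in $C(\Omega)^2$.
\item[$(iii)$] For some $g\in C(\Omega)$, the map $f\mapsto P(f+g)$ is entire on $W$.
\item[$(iv)$] There is an admissible Hilbert space $V$ such that $(f,g)\mapsto P(f+g)$ is real analytic on $W\times(V\setminus\{0\})$.
\item[$(v)$] There is an admissible Hilbert space $V$ such that, for all $n\in\N$, all $f,f_1,\dots,f_n\in W$ and all $g\in V\setminus\{0\}$, the function $I_{f+g,(f_1,\dots,f_n)}$ is real analytic with positive definite Hessian on the relative interior of its effective domain.
\item[$(vi)$] Every net generating the pressure at $f_0$ satisfies a large deviation principle.
\end{itemize}
When they hold, a single space $V$ fulfils $(iv)$, $(v)$ and the following properties, in which $(f,g)$ ranges over $W\times(V\setminus\{0\})$.
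\begin{itemize}
\item[$1)$] For each $g$, the map $f\mapsto P(f+g)$ is entire on $W$.
\item[$2)$] $\frac{d^2}{dt^2}P(f+g+tw)\big|_{t=0}>0$ for every $w\in W$ with $\osc(w)>0$.
\item[$3)$] $f+g$ has a unique equilibrium state. Its entropy $h(\mu_{f+g})$ and the integrals $\mu_{f+g}(w)$, $w\in W+V$, are real analytic in $(f,g)$.
\end{itemize}
\end{theorem}

By \S\ref{analytic}, $W$ may be chosen to contain any $\sigma$-compact set. So $(iv)$ and $(v)$ apply to all the sets $\Sigma$ and $E$ allowed in conditions $(iv)$ and $(vii)$--$(ix)$ of Theorem 1 of \cite{Co}.

The point $g=0$ must be excluded, since $P$ need not be differentiable on $W$. At a single potential, non-uniqueness of the equilibrium state is the only obstruction.

\begin{theorem}\label{origin}
For each $f_0\in C(\Omega)$ the following conditions are equivalent.
\begin{itemize}
\item[$(i)$] Property \textnormal{(D)} holds and $f_0$ has a unique equilibrium state.
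\item[$(ii)$] There is an admissible Hilbert space $V$ on which $g\mapsto P(f_0+g)$ is entire.
\end{itemize}
Furthermore, $V$ can be chosen so that $\frac{d^2}{dt^2}P(f_0+g+tw)\big|_{t=0}>0$ for all $g,w\in V$ with $\osc(w)>0$.
\end{theorem}

\begin{corollary}\label{mme}
The following conditions are equivalent.
\begin{itemize}
\item[$(i)$] Property \textnormal{(D)} holds and the measure of maximal entropy is unique.
\item[$(ii)$] Some dense vector subspace of $C(\Omega)$ consists of functions with a unique equilibrium state.
\item[$(iii)$] $P$ is real analytic on some Banach space continuously and densely embedded in $C(\Omega)$.
\item[$(iv)$] $P$ is entire on some admissible Hilbert space.
\end{itemize}
\end{corollary}

Part c) of Theorem 1 of \cite{Co} allows $g=0$ as soon as every element of $\Sigma$ has a unique equilibrium state. The analytic version of this statement is false. It already fails for second derivatives when $\Sigma$ is a segment.

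\begin{proposition}\label{segment}
There are a full shift and $w\in C(\Omega)$ such that $sw$ has a unique equilibrium state for all $s\in[2,3]$, while the set of $g$ for which $t\mapsto P(sw+tg)$ is twice differentiable at $0$ for every $s\in[2,3]$ lies in a closed hyperplane of $C(\Omega)$.
\end{proposition}

We do not know whether Theorem \ref{origin} holds with one space $V$ for any finite or countable set of potentials with unique equilibrium states. The next result shows that upper semi-continuity cannot be dropped.

\begin{proposition}\label{usc}
There is a system with bounded entropy map satisfying \textnormal{(D)} in which no continuous function has an equilibrium state and, for some $w\in C(\Omega)$, none of the functions $t\mapsto P(f+tw)$, $f\in C(\Omega)$, is real analytic on $\R$.
\end{proposition}

\begin{remark}
The equivalence of $(ii)$ and $(iii)$ in Theorem \ref{main} is a dichotomy. Either a first-order phase transition occurs on every segment of some non-empty open set of segments, or the pressure is entire on a translate of each admissible space. In the second case the translation can be taken arbitrarily small, by property $1)$.
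\end{remark}

\begin{remark}
Property $2)$ cannot be extended to all $w\in V$. Indeed, when $h=0$ the map $t\mapsto P(tg)$ is linear for $t>0$.
\end{remark}

\begin{example}
The full shift $\{0,1\}^{\Z^l}$ satisfies (D) (see \cite{IP,Co}). Let $W$ be a space of H\"older functions. For $l\ge2$ it contains the Ising potentials at all temperatures and external fields, so $P$ is not differentiable on $W$. Nevertheless, there is an arbitrarily small continuous $g$ such that $f\mapsto P(f+g)$ is entire on $W$. Even for $l=1$, condition $(iv)$ of Corollary \ref{mme} is not fulfilled by a space containing the locally constant functions, because $\log(1+e^t)$ is not entire.
\end{example}

\section{Proofs}\label{proofs}

The idea is to alternate two operations. A Gaussian convolution replaces the pressure by a holomorphic function. A small change of the potentials then makes the true pressure as close as we wish to that function on a large real set. The successive holomorphic functions are kept close on growing complex sets.

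The scheme recalls Whitney's analytic approximation \cite{Wh}, and smooth maxima are a standard tool of convex approximation (see \cite{Az}). Lemma \ref{kac} is an abstract form of the Kac limit \cite{LP}; compare the nonlinear pressure of \cite{BKL}. Lemma \ref{realize} is in the spirit of \cite{IP}, and it plays the role that Lazar's selection theorem plays in \cite{HLT}. As in \cite{Co}, the density of $V$ in Theorem \ref{main} comes from perturbing a sequence in $W$.

\begin{lemma}\label{kac}
Let $\beta:\cM\to\R^n$ be continuous, put $\beta_N=\beta\circ E_N$, and let $\Psi:K\times\R^n\to\R$ be continuous and convex. Then $\nu(\beta_N)\to\beta(\nu)$ for each $\nu\in\sE$, and
\[
\limsup_N\max_{\mu\in K}\{h(\mu)+\Psi(\mu,\mu(\beta_N))\}\le\max_{\mu\in K}\{h(\mu)+\Psi(\mu,\beta(\mu))\}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from \S\ref{thermo}. Let $\mu_N$ attain the maximum on the left. The image $\Lambda_N$ of $\mu_N$ under $E_N$ has barycentre $\mu_N$, and $\mu_N(\beta_N)=\int\beta\,d\Lambda_N$. Along a subsequence realizing the upper limit we may assume that $\Lambda_N\to\Lambda$. Then $\mu_N$ converges to the barycentre $\mu$ of $\Lambda$.

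For all $g\in C(\Omega)$ and all $x$, $E_N(\xi)(g\circ\tau^x-g)$ tends to $0$ uniformly in $\xi$. Hence $\Lambda(K)=1$. By upper semi-continuity, \S\ref{thermo} and Jensen's inequality, the upper limit is at most
\[
h(\mu)+\Psi\Big(\mu,\int\beta\,d\Lambda\Big)\le\int\{h(\nu)+\Psi(\nu,\beta(\nu))\}\,\Lambda(d\nu).\qedhere
\]
\end{proof}

\begin{lemma}\label{realize}
Assume \textnormal{(D)}. Let $X\subset C(\Omega)\times\R^n$ be non-empty and compact, let $\Phi:X\to\R$ be continuous and let $\delta,\eta>0$. Call a pair $(\mu,b)\in K\times\R^n$ \emph{allowed} if $|b|\le\delta$ and $h(\mu)+\mu(g)+b\cdot y\le\Phi(g,y)$ on $X$. Suppose that every $\mu\in K$ occurs in an allowed pair, and let $(\mu_j,b_j)$, $1\le j\le k$, be allowed pairs. Then there are $\nu_1,\dots,\nu_k\in\sE$ and a linear map $B:\R^n\to C(\Omega)$ with $\|B\|\le\delta$ such that, for all $(g,y)\in X$ and all $j$,
\[
P(g+By)\le\Phi(g,y)+\eta,
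\]
\[
|h(\nu_j)+\nu_j(g+By)-h(\mu_j)-\mu_j(g)-b_j\cdot y|\le\eta.
\]
\end{lemma}

\begin{proof}
The function $\Psi(\mu,b)=\max_X\{\mu(g)+b\cdot y-\Phi(g,y)\}$ is continuous and convex. The sets
\[
O_b=\cM\setminus\{\mu\in K:h(\mu)+\Psi(\mu,b)\ge\eta/2\},\qquad|b|\le\delta,
\]
are open, and by hypothesis they cover $\cM$.

The graph of $h$ is convex and is not a point, so it has no isolated point. By (D) we can therefore choose distinct $\nu_1,\dots,\nu_k\in\sE$ with
\[
\max_X|h(\nu_j)+\nu_j(g)-h(\mu_j)-\mu_j(g)|<\eta/2.
\]
In particular $\nu_j\in O_{b_j}$. Cover $\cM$ by the sets $O_{b_j}\setminus\{\nu_i:i\ne j\}$ and the sets $O_b\setminus\{\nu_1,\dots,\nu_k\}$. Average the corresponding vectors $b_j$ and $b$ by a finite partition of unity subordinate to this cover. This gives a continuous map $\beta:\cM\to\R^n$ with $|\beta|\le\delta$ and $\beta(\nu_j)=b_j$. By convexity, $h(\mu)+\Psi(\mu,\beta(\mu))\le\eta/2$ on $K$. By Lemma \ref{kac}, the map $By=y\cdot\beta_N$ has the required properties for large $N$.
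\end{proof}

A function $u:\R^d\to\R$ is called \emph{tame} if it has an entire extension, still denoted by $u$, whose gradient is bounded on each tube $\{|\im z|\le s\}$. The imaginary part of a tame function is bounded on each tube, so compositions of tame functions are tame. For a Lipschitz function $u$ and $\sigma>0$ we put $\Gamma_\sigma u(x)=\E\,u(x+\sigma Z)$. Here and below, $Z$ and $Z'$ are independent standard Gaussian vectors of the appropriate dimensions.

\begin{lemma}\label{gauss}
Let $u:\R^d\to\R$ be $M$-Lipschitz, let $Y$ be a centred Gaussian vector with invertible covariance, and put $u_Y(x)=\E\,u(x+Y)$.
\begin{itemize}
\item[a)] The function $u_Y$ is tame.
\item[b)] If $M$-Lipschitz functions $u_k$ converge pointwise to $u$, then $\Gamma_\sigma u_k\to\Gamma_\sigma u$ locally uniformly on $\C^d$.
\item[c)] If $u$ is tame, then $\Gamma_\sigma u\to u$ locally uniformly on $\C^d$ as $\sigma\to0$.
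\item[d)] If $u$ is convex, then so is $u_Y$, and $u\le u_Y\le u+M\,\E|Y|$. If moreover $t\mapsto u(tv)$ is not affine, then $\partial_v^2u_Y>0$ on $\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula
\[
\Gamma_\sigma u(z)=(2\pi\sigma^2)^{-d/2}\int u(x)\,e^{-(z-x)\cdot(z-x)/2\sigma^2}dx
\]
defines an entire function. The exponential has modulus $e^{(|\im z|^2-|\re z-x|^2)/2\sigma^2}$. Hence b) follows by dominated convergence. Applying the formula to the bounded partial derivatives of $u$ gives a) for $Y=\sigma Z$, and a linear change of variables gives the general case.

If $u$ is tame, then $z\mapsto\E\,u(z+\sigma Z)$ is entire, so it equals $\Gamma_\sigma u$. On each tube it differs from $u$ by $O(\sigma)$, which proves c).

The first part of d) follows from Jensen's inequality and the Lipschitz bound. Under the last hypothesis, the distribution $\partial_v^2u$ is a non-zero positive measure. Its convolution with the strictly positive density of $Y$ is $\partial_v^2u_Y$.
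\end{proof}

A \emph{soft maximum of width $\delta$} is a tame convex function $\phi$ on some $\R^m$ with
\[
\max_ia_i\le\phi(a)\le\max_ia_i+\delta.
\]
Let $\Delta_m$ be the set of probability vectors in $\R^m$. By Legendre-Fenchel duality,
\begin{equation}\label{dual}
\phi(a)=\sup_{p\in\Delta_m}\{p\cdot a+\psi(p)\}
\end{equation}
for a concave function $\psi:\Delta_m\to[0,\delta]$. Thus $\phi$ is $1$-Lipschitz and non-decreasing in each variable. With $\mathbf 1=(1,\dots,1)$, we have $\phi(a+t\mathbf 1)=\phi(a)+t$ for real, and hence for complex, $a$ and $t$.

Substituting soft maxima of width $\delta'$, in disjoint groups of variables, for the variables of $\phi$ gives a soft maximum of width $\delta+\delta'$. We call $\phi$ \emph{strict} if $\partial_v^2\phi>0$ on $\R^m$ for every $v\notin\R\mathbf 1$. By Lemma \ref{gauss}, $\Gamma_\sigma\max$ and $\Gamma_\sigma\phi$ are strict soft maxima, of widths $\sigma\sqrt m$ and $\delta+\sigma\sqrt m$ respectively.

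\begin{lemma}\label{discrete}
Let $\lambda_1,\lambda_2,\dots$ be $1$-Lipschitz affine functions on $\R^d$ with finite supremum $u$, and let $\sigma>0$. There are soft maxima $\chi_k$ on $\R^k$, of width $2\sigma\sqrt d$, such that $\chi_k(\lambda_1,\dots,\lambda_k)\to\Gamma_\sigma u$ locally uniformly on $\C^d$.
\end{lemma}

\begin{proof}
Put
\[
\chi_k(a)=\E\max_{j\le k}\Big(a_j+\sigma\nabla\lambda_j\cdot Z+\frac\sigma kZ'_j\Big).
\]
By Lemma \ref{gauss} this is a soft maximum, and it exceeds $\max_ja_j$ by at most $\sigma\sqrt d+\sigma/\sqrt k$. Let $u_k(x)=\E\max_{j\le k}(\lambda_j(x)+\sigma Z'_j/k)$. Then $\chi_k(\lambda_1,\dots,\lambda_k)=\Gamma_\sigma u_k$ on $\R^d$, hence on $\C^d$. The $u_k$ are $1$-Lipschitz and converge pointwise to $u$, so Lemma \ref{gauss} b) applies.
\end{proof}

Let $\Theta$ denote the convex cone $\{\zeta\in\C:|\im\zeta|\le\re\zeta\}$. For each $r>0$ it contains the disc of centre $2r$ and radius $r$.

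\begin{lemma}\label{sector}
For all $k\ge0$ and $r>0$ there is a soft maximum $\chi$ on $\R^{k+1}$, of width $r$, such that $|\chi(a_0,\dots,a_k)-a_0|\le r$ whenever $a\in\C^{k+1}$ satisfies $a_0-a_j\in2r+\Theta$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Put $\sigma=r/k$ and $\theta=\Gamma_\sigma\max(\cdot,0)$. For $\zeta\in\Theta$ and $t\ge0$ we have $\re(\zeta+t)^2\ge t^2$, so
\[
|\theta(-\zeta)|\le\frac1{\sigma\sqrt{2\pi}}\int_0^\infty te^{-t^2/2\sigma^2}dt\le\sigma.
\]
The map $(a,b)\mapsto a+\theta(b-a)$ is a soft maximum of width $\sigma$. Define $\chi^0=a_0$ and $\chi^j=\chi^{j-1}+\theta(a_j-\chi^{j-1})$. Then $\chi=\chi^k$ is a soft maximum of width $r$. For $a$ as in the statement, induction on $j$ gives $\chi^{j-1}-a_j\in\Theta$ and $|\chi^j-a_0|\le j\sigma$.
\end{proof}

We now fix an admissible space $W$. For $y\in\C^n$ with $\re(y\cdot y)>0$, let $\rho=\rho(y)$ be the principal square root of $y\cdot y$. For $R\ge1$ put
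\begin{gather*}
\cB_n(R)=\{(f,y)\in W\times\R^n:\|f\|_W\le R,\ |y|\le R\},\\
Q_n(R)=\{(f,y)\in\cB_n(R)+i\cB_n(R):\ y\cdot y\in\Theta,\ |y\cdot y|\ge R^{-2}\}.
\end{gather*}
On $Q_n(R)$ the function $\rho$ is bounded, $|\rho|\ge1/R$ and $|\arg\rho|\le\pi/8$.

Given a linear map $S:\R^n\to C(\Omega)$ and $\mu\in K$, consider the affine function
\[
\lambda^S_\mu(f,y)=h(\mu)+\mu(f+Sy),
\]
extended to $W_\C\times\C^n$. Since $h$ is bounded and $W$ is compactly embedded, the Arzel\`a-Ascoli theorem shows that $\{\lambda^S_\mu:\mu\in K\}$ is totally bounded for the uniform norm on each $\cB_n(R)$.

For a soft maximum $\phi$ and continuous affine functions $\lambda=(\lambda_1,\dots,\lambda_m)$, write $\phi[\lambda]=\rho\,\phi(\lambda/\rho)$. On $Q_n(R)$ the vector $\lambda/\rho$ stays in a bounded subset of $\C^m$. So $\phi[\lambda]$ changes little, uniformly on $Q_n(R)$, when $\lambda$ changes little on $Q_n(R)$ or when $\phi$ changes little on compact sets.

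A \emph{$(\delta,R)$-model} of $S$ is a function
\[
F=\phi[\lambda^S_{\nu_1},\dots,\lambda^S_{\nu_m}]+\delta\rho,
\]
where $\phi$ is a strict soft maximum of width $\delta$ and $\nu_1,\dots,\nu_m\in K$ satisfy
\begin{equation}\label{dom}
\forall\mu\in K\ \ \exists i,\qquad\lambda^S_\mu\le\lambda^S_{\nu_i}+\frac{\delta}{4R}\quad\textrm{on }\cB_n(4R).
\end{equation}
By total boundedness, models exist for all $\delta>0$ and $R\ge1$. At the real points of $Q_n(R)$ we have
\begin{equation}\label{close}
P(f+Sy)-\delta\le F(f,y)\le P(f+Sy)+2\delta|y|.
\end{equation}
The next lemma is the main step. It improves the parameters of a model at will while hardly changing the model on a complex set.

\begin{lemma}\label{step}
Assume \textnormal{(D)}. Let $F$ be a $(\delta,R)$-model of $S$ with $\delta\le1/3$, and let $R'\ge R$ and $\eta>0$. For every sufficiently small $\delta'>0$ there are a linear map $S':\R^n\to C(\Omega)$ with $\|S'-S\|\le3\delta$ and a $(\delta',R')$-model $F'$ of $S'$ such that $|F'-F|\le\eta$ on $Q_n(R)$.
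\end{lemma}

\begin{proof}
Write $Q=Q_n(R)$ and $\cB=\cB_n(4R')$. Let $\delta'$ satisfy $\delta'|\rho|\le\eta/4$ on $Q$, and put $\varepsilon=\delta'/(20R')$.

\medskip
$\bullet$ \emph{Adding measures.} Choose a finite set $A\subset K$ such that
\begin{equation}\label{net}
P(f+Sy)\le\max_{\mu\in A}\lambda^S_\mu(f,y)+\varepsilon\quad\textrm{on }\cB.
\end{equation}
Split $A$ into sets $A_1,\dots,A_m$, possibly empty, so that the inequality in (\ref{dom}) holds with the index $i$ for $\mu\in A_i$.

For $\mu\in A_i$, the affine function $\kappa=\lambda^S_{\nu_i}+\delta/(4R)-\lambda^S_\mu$ is non-negative on $\cB_n(4R)$. Its linear part is therefore bounded by $\kappa(0)/4$ on $\cB_n(R)$, so $|\im\kappa|\le\frac13\re\kappa$ on $Q$. Since $\arctan\frac13<\frac\pi8$, we get $\kappa/\rho\in\Theta$. Thus, on $Q$,
\[
\frac{\lambda^S_{\nu_i}}\rho+\delta-\frac{\lambda^S_\mu}\rho=\frac\delta2+\Big(\frac\delta2-\frac\delta{4R\rho}\Big)+\frac\kappa\rho\ \in\ \frac\delta2+\Theta.
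\]
Let $r\le\delta/4$, and let $\chi^{(i)}$ be given by Lemma \ref{sector} for $r$ and $k=|A_i|$. Replace the $i$-th variable $a_i$ of $\phi$ by $\chi^{(i)}(a_i+\delta,(a_\mu)_{\mu\in A_i})$. The result is a soft maximum $\phi_1$ of width $3\delta$ in $d=m+|A|$ variables.

Let $\lambda$ be the $d$-tuple formed by the $\lambda^S_{\nu_i}$ and the $\lambda^S_\mu$, $\mu\in A$. Since $F=\rho\,\phi((\lambda^S_{\nu_i}/\rho+\delta)_i)$, for small $r$ we have $|\phi_1[\lambda]-F|\le\eta/4$ on $Q$.

\medskip
$\bullet$ \emph{Reducing the width.} Let $\psi$ correspond to $\phi_1$ as in (\ref{dual}). It is not identically zero, because $\phi_1(0)\ge\delta$. So the convex set $\{(p,s):p\in\Delta_d,\ 0\le s\le\psi(p)\}$ has a dense sequence $(p_j,s_j)$ with $0<s_j\le3\delta\le1$. Let $(b_i)$ be dense in the unit ball of $\R^n$. For real $a$ and $y$,
\[
\phi_1(a)=\sup_j(p_j\cdot a+s_j),\qquad|y|=\sup_ib_i\cdot y.
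\]
Fix $\sigma>0$ so small that $2\sigma(\sqrt d+\sqrt n)\le\delta'/2$ and $|(\Gamma_\sigma\phi_1)[\lambda]-\phi_1[\lambda]|\le\eta/12$ on $Q$.

The entire function $\Gamma_\sigma|\cdot|$ is rotation invariant, so it is an entire function of $y\cdot y$. It is thus equal to a constant $c$ on the quadric $\{y\in\C^n:y\cdot y=1\}$, and $c\ge1$ by Lemma \ref{gauss} d). On $Q$ the vector $y/\rho$ is bounded and lies on this quadric. Lemma \ref{discrete} gives soft maxima $\chi_k$ and $\chi'_k$, of widths $2\sigma\sqrt d$ and $2\sigma\sqrt n$, such that uniformly on $Q$,
\[
\chi_k\big((p_j\cdot\lambda/\rho+s_j)_{j\le k}\big)\to\Gamma_\sigma\phi_1(\lambda/\rho),\qquad\chi'_k\big((b_i\cdot y/\rho)_{i\le k}\big)\to c.
\]
Put
\[
\lambda_{ji}=p_j\cdot\lambda+\frac{s_j}c\,b_i\cdot y,\qquad\chi'_{k',j}(a)=\frac{s_j}c\,\chi'_{k'}\Big(\frac c{s_j}\,a\Big).
\]
Then $\chi'_{k',j}$ is a soft maximum of width $2\sigma\sqrt n$. As $k'\to\infty$, uniformly on $Q$,
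\[
\chi'_{k',j}\big((\lambda_{ji}/\rho)_{i\le k'}\big)=\frac{p_j\cdot\lambda}\rho+\frac{s_j}c\,\chi'_{k'}\big((b_i\cdot y/\rho)_{i\le k'}\big)\to\frac{p_j\cdot\lambda}\rho+s_j.
\]
Let $\phi_2=\chi_k(\chi'_{k',1},\dots,\chi'_{k',k})$, a soft maximum of width $\delta'/2$ in $kk'$ variables. Taking first $k$ and then $k'$ large, we obtain $|\phi_2[(\lambda_{ji})]-\phi_1[\lambda]|\le\eta/6$ on $Q$.

Consider also the set of affine functions
\[
\mathcal A=\{p\cdot\lambda+b\cdot y:\ p\in\Delta_d,\ |b|\le\psi(p)/c\}.
\]
It is bounded, finite dimensional and contains each component of $\lambda$. It is convex because $\psi$ is concave. The functions $\lambda_{ji}$, $(j,i)\in\N^2$, form a dense subset of $\mathcal A$. So we may require, when choosing $k$ and $k'$, that every element of $\mathcal A$ be within $\varepsilon$ on $\cB$ of some $\lambda_{ji}$ with $j\le k$ and $i\le k'$. From now on only these indices are used.

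For small $\sigma'$, the function $\phi'=\Gamma_{\sigma'}\phi_2$ is a strict soft maximum of width $\delta'$ with $|\phi'[(\lambda_{ji})]-F|\le\eta/2$ on $Q$.

\medskip
$\bullet$ \emph{Changing the potentials.} Since $h$ is affine, $\lambda_{ji}=\lambda^S_{\mu_j}+b_{ji}\cdot y$ for some $\mu_j\in K$ and $|b_{ji}|\le3\delta$. Let $X$ be the closure of $\{(f+Sy,y):(f,y)\in\cB\}$ in $C(\Omega)\times\R^n$, which is compact. Put
\[
\Phi(g,y)=\max\Big\{P(g),\ \max_{j,i}\big(h(\mu_j)+\mu_j(g)+b_{ji}\cdot y\big)\Big\}.
\]
All the pairs $(\mu,0)$ and $(\mu_j,b_{ji})$ are allowed in the sense of Lemma \ref{realize}, with $3\delta$ in place of $\delta$. For any $\varepsilon'\in\ ]0,\varepsilon]$, that lemma provides $S'=S+B$ with $\|B\|\le3\delta$ and measures $\nu_{ji}$ such that, on $\cB$,
\[
|\lambda^{S'}_{\nu_{ji}}-\lambda_{ji}|\le\varepsilon',\qquad P(f+S'y)\le\max_{j,i}\lambda_{ji}(f,y)+3\varepsilon.
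\]
For the second inequality we also used (\ref{net}) and the choice of $k,k'$. As the functions are affine, the first inequality gives $|\lambda^{S'}_{\nu_{ji}}-\lambda_{ji}|\le3\varepsilon'$ on $Q$. Hence, for small $\varepsilon'$, the function $F'=\phi'[(\lambda^{S'}_{\nu_{ji}})]+\delta'\rho$ satisfies $|F'-F|\le\eta$ on $Q$.

It remains to check (\ref{dom}) for $F'$. Let $\mu\in K$. The image of $\cB$ under $(\lambda_{ji}+3\varepsilon-\lambda^{S'}_\mu)_{j,i}$ is convex and misses the open negative orthant. Separating these two sets gives a convex combination $\bar\lambda$ of the $\lambda_{ji}$ with $\lambda^{S'}_\mu\le\bar\lambda+3\varepsilon$ on $\cB$. Since $\bar\lambda\in\mathcal A$, there is a pair $(j,i)$ such that on $\cB$,
\[
\lambda^{S'}_\mu\le\lambda_{ji}+4\varepsilon\le\lambda^{S'}_{\nu_{ji}}+5\varepsilon=\lambda^{S'}_{\nu_{ji}}+\frac{\delta'}{4R'}.\qedhere
\]
\end{proof}

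The next two lemmas serve for Theorem \ref{origin}. In both we assume that (D) holds and that $f_0$ has a unique equilibrium state $\mu_0$. Put $h_0(\mu)=h(\mu)+\mu(f_0)-P(f_0)$. This function is affine, upper semi-continuous and non-positive, and it vanishes only at $\mu_0$. Fix $\nu_*\in K\setminus\{\mu_0\}$ and put $\omega=-h_0(\nu_*)>0$.

For a linear map $S:\R^n\to C(\Omega)$, define $S^*\mu\in\R^n$ by $S^*\mu\cdot y=\mu(Sy)$, and put
\[
p_S(y)=P(f_0+Sy)-P(f_0)=\max_{\mu\in K}\{h_0(\mu)+S^*\mu\cdot y\}.
\]
A function $F$ on $\R^n$ is \emph{$\delta$-attainable from $S$} if it is the pointwise limit of functions $p_{S_k}$ with $\|S_k-S\|\le\delta$. The convergence is then locally uniform, and $|F(y)-p_S(y)|\le\delta|y|$.

\begin{lemma}\label{attain}
Let $M,a,\delta>0$ and $\gamma=\min\{a,\ \delta\omega/M,\ \delta a/(2M)\}$. Suppose that $\|S\|\le M$ and that $\{S^*\mu:h_0(\mu)\ge-a\}$ has diameter at most $\delta$. If $q$ is convex and $p_S\le q\le p_S+\gamma$, then
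\[
F=\frac{\omega}{\omega+q(0)}\,(q-q(0))
\]
is $2\delta$-attainable from $S$.
\end{lemma}

\begin{proof}
Put $c=q(0)\in[0,\gamma]$ and $\theta=c/(\omega+c)$. Then $F=(1-\theta)(q-c)$, $(1-\theta)c=\theta\omega$ and $\theta M\le\delta$.

Let $\lambda$ be a supporting affine function of $q$. Since $\lambda-\gamma\le p_S$, (\ref{rate}) gives $\mu\in K$ with $S^*\mu=\nabla\lambda$ and $h_0(\mu)\ge\lambda(0)-\gamma$. Evaluating $h_0(\mu)+S^*\mu\cdot y\le q(y)$ at the contact point gives $h_0(\mu)\le\lambda(0)$. Thus
\begin{equation}\label{support}
\lambda(y)=h_0(\mu)+s+S^*\mu\cdot y,\qquad0\le s\le\gamma.
\end{equation}

We first show that each supporting function $(1-\theta)(\lambda-c)$ of $F$ has the form $h_0(\mu')+(S^*\mu'+b)\cdot y$ with $\mu'\in K$ and $|b|\le2\delta$. Put $\mu_1=(1-\theta)\mu+\theta\nu_*$. The value of the supporting function at $0$ is $h_0(\mu_1)+(1-\theta)s$, and it is at most $F(0)=0$. So it equals $h_0(\mu')$ for some $\mu'=(1-t)\mu_1+t\mu_0$ with $t\in[0,1]$ and $t|h_0(\mu_1)|\le\gamma$. We have
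\[
|S^*\mu'-S^*\mu_1|=t\,|S^*\mu_0-S^*\mu_1|\le\delta.
\]
Indeed, this follows from the hypothesis if $h_0(\mu_1)\ge-a$, and from $t\le\gamma/a$ otherwise. The gradient $(1-\theta)S^*\mu$ is within $\theta M\le\delta$ of $S^*\mu_1$, which proves the claim.

We next show that for each $\nu\in K$ there is $b$ with $|b|\le2\delta$ such that $h_0(\nu)+(S^*\nu+b)\cdot y\le F(y)$ on $\R^n$. Apply (\ref{support}) to a supporting function at $0$. The resulting $\mu$ satisfies $h_0(\mu)\ge-a$ and $F(y)\ge(1-\theta)S^*\mu\cdot y$. If $h_0(\nu)\ge-a$, take $b=(1-\theta)S^*\mu-S^*\nu$. Otherwise put $t=\gamma/a\le1$ and note that
\[
F(y)\ge(1-\theta)\big\{(1-t)(h_0(\nu)-c+S^*\nu\cdot y)+t\,S^*\mu\cdot y\big\}.
\]
The constant term on the right is at least $(1-t)h_0(\nu)-\gamma\ge h_0(\nu)$. The gradient is within $\theta M+2tM\le2\delta$ of $S^*\nu$, as required.

Now apply Lemma \ref{realize} with $X=\{(f_0+Sy,y):|y|\le k\}$, $\Phi(g,y)=P(f_0)+F(y)$, $\eta=1/k$ and $2\delta$ in place of $\delta$. As distinguished pairs, take those given by finitely many supporting functions of $F$ whose maximum is at least $F-1/k$ for $|y|\le k$. We obtain $S_k$ with $\|S_k-S\|\le2\delta$ and $|p_{S_k}-F|\le2/k$ for $|y|\le k$.
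\end{proof}

\begin{lemma}\label{step0}
Let $F$ be tame and $\delta$-attainable from $S:\R^n\to C(\Omega)$. Let $u\in C(\Omega)$ with $\|u\|=1$, let $Q\subset\C^n$ be compact and let $\delta',\eta>0$. There are a linear map $S':\R^{n+1}\to C(\Omega)$ and a tame function $F'$, $\delta'$-attainable from $S'$, such that
\[
S'(0,1)=u,\qquad\|S'(\cdot,0)-S\|\le\delta,\qquad|F'(\cdot,0)-F|\le\eta\ \textrm{ on }Q,
\]
and $\partial_v^2F'>0$ on $\R^{n+1}$ whenever $\osc(S'v)>0$.
\end{lemma}

\begin{proof}
Let $p_{S_k}\to F$ with $\|S_k-S\|\le\delta$. Put $S'_k(y,t)=S_ky+tu$, $M=\|S\|+\delta+1$ and $\varepsilon=\delta'/16$. Since $F(0)=0$, there is $r>0$ with $F(y)\le\nabla F(0)\cdot y+\varepsilon r$ for $|y|=r$. By compactness and upper semi-continuity, there is $a\in\ ]0,\varepsilon r]$ such that $h_0(\mu)\ge-a$ implies $|\mu(u)-\mu_0(u)|\le\varepsilon$. For large $k$, all such $\mu$ and all $|y|=r$,
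\[
S_k^*\mu\cdot y\le p_{S_k}(y)+a\le\nabla F(0)\cdot y+3\varepsilon r,
\]
so that $|S_k^*\mu-\nabla F(0)|\le3\varepsilon$. Hence $\{(S'_k)^*\mu:h_0(\mu)\ge-a\}$ has diameter at most $8\varepsilon=\delta'/2$. Let $\gamma$ be the constant of Lemma \ref{attain} for $(M,a,\delta'/2)$. It does not depend on $k$.

For $\sigma>0$ with $M\sigma(\sqrt n+1)\le\gamma$, put
\[
q_k(y,t)=\E\,p_{S'_k}\Big(y+\sigma Z,\ t+\frac\sigma kZ'\Big),\qquad F'_k=\frac\omega{\omega+q_k(0)}\,(q_k-q_k(0)).
\]
By Lemmas \ref{gauss} and \ref{attain}, for large $k$ the function $F'_k$ is tame, is $\delta'$-attainable from $S'_k$, and has the required positive second derivatives.

The $M$-Lipschitz functions $y\mapsto\E\,p_{S'_k}(y,\sigma Z'/k)$ converge pointwise to $F$. By Lemma \ref{gauss} b), $q_k(\cdot,0)\to\Gamma_\sigma F$ uniformly on $Q\cup\{0\}$. By Lemma \ref{gauss} c), $\Gamma_\sigma F\to F$ uniformly on this set as $\sigma\to0$. Since $F(0)=0$, it suffices to take $\sigma$ small, then $k$ large, and to put $(S',F')=(S'_k,F'_k)$.
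\end{proof}

In the following proofs $H$ is the real Hilbert space $\ell^2$, with canonical basis $(e_j)$. Given positive numbers $\varepsilon_j$, we write $\pi_nv=(\varepsilon_1v_1,\dots,\varepsilon_nv_n)$. If $T:H\to C(\Omega)$ is compact with dense range, then $T(H)$ is an admissible Hilbert space for the norm carried over from $(\ker T)^\perp$.

\begin{proof}[Proof of Theorem \ref{main}]
$\bullet$ \emph{$(i)\Rightarrow(iv)$, with properties $1)$, $2)$, $3)$.} Choose $u_j\in W\setminus\{0\}$ with $\|u_j\|_W\le2^{-j}$ such that $(u_j/\|u_j\|)$ is dense in the unit sphere of $C(\Omega)$. We construct by induction linear maps $S_n:\R^n\to C(\Omega)$, $(\delta_n,n)$-models $F_n$ of $S_n$ with $\delta_n\le4^{-n}$, and positive numbers $\varepsilon_n\le\min\{2^{-n},\|u_n\|/n\}$. Start with $S_1=0$ and any such $F_1$ and $\varepsilon_1$, and put $c_0=1$.

Suppose that stage $n$ is reached, and let $\phi$ and $\nu_1,\dots,\nu_m$ define $F_n$. Consider the functions $w\in W$ with
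\begin{equation}\label{big}
\|w\|_W\le n,\qquad\osc(w)\ge2\max h+3.
\end{equation}
Evaluating (\ref{dom}) at $(\pm w,0)$ gives $\max_i\nu_i(w)-\min_i\nu_i(w)\ge1$. So the vectors $(\nu_i(w))_i$ lie in a compact set disjoint from $\R\mathbf 1$. As $\phi$ is strict, there is $c_n\in\ ]0,c_{n-1}]$ such that for all these $w$,
\begin{equation}\label{curv}
\partial^2_{(w,0)}F_n\ge c_n\quad\textrm{at the real points of }Q_n(n).
\end{equation}
Put $\eta_n=2^{-n-3}c_n$.

Define $\widetilde S_n(y,t)=S_ny$ on $\R^{n+1}$. The same $\phi$ and $\nu_i$, with $\rho(y,t)$ in place of $\rho(y)$, define a $(\delta_n,n)$-model $\widetilde F_n$ of $\widetilde S_n$. Choose $\varepsilon_{n+1}$, within the above bound, so small that
\[
|\widetilde F_n(f,y,t)-F_n(f,y)|\le\eta_n\quad\textrm{for }(f,y)\in Q_n(n),\ t\in\C,\ |t|\le n\varepsilon_{n+1}.
\]
Lemma \ref{step} provides $S_{n+1}$ and $F_{n+1}$ with $\|S_{n+1}-\widetilde S_n\|\le3\delta_n$ and $|F_{n+1}-\widetilde F_n|\le\eta_n$ on $Q_{n+1}(n)$. This completes the induction.

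We have $\|S_{n+1}\pi_{n+1}v-S_n\pi_nv\|\le3\delta_n|\pi_{n+1}v|$ and $\sum3\delta_n\le1$. So $S_n\pi_n$ converges in norm to a compact operator $S:H\to C(\Omega)$ with $\|Se_j\|\le\varepsilon_j$.

Let $U$ be the set of $v\in H_\C$ such that $\sum\varepsilon_j^2v_j^2$ is interior to $\Theta$. It is open and contains $H\setminus\{0\}$. Put $G_n(f,v)=F_n(f,\pi_nv)$. Let $v_0\in U$ and let $A$ be an open ball of $W_\C$. The series $\sum\varepsilon_j^2v_j^2$ converges uniformly on bounded sets. Hence $v_0$ has an open neighbourhood $U_0$ such that, for all large $n$ and all $(f,v)\in A\times U_0$,
\[
\|v\|_{H_\C}\le n,\qquad(f,\pi_nv)\in Q_n(n),\qquad(f,\pi_{n+1}v)\in Q_{n+1}(n).
\]
For these $n$, the function $G_n$ is holomorphic on $A\times U_0$ and $|G_{n+1}-G_n|\le2\eta_n$ there. Therefore $(G_n)$ converges to a holomorphic function $G$ on $W_\C\times U$, and
\begin{equation}\label{tail}
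|G-G_n|\le c_n/4\quad\textrm{on }A\times U_0\textrm{ for large }n.
\end{equation}
By (\ref{close}), $G(f,v)=P(f+Sv)$ on $W\times(H\setminus\{0\})$.

Let $(f,v)\in W\times(H\setminus\{0\})$ and let $w\in W$ with $\osc(w)>0$. After multiplying $w$ by a constant, (\ref{big}) holds for large $n$. Apply Cauchy's inequality to $\zeta\mapsto(G-G_n)(f+\zeta w,v)$ on the unit disc. With (\ref{curv}) and (\ref{tail}), it gives $\partial^2_{(w,0)}G(f,v)\ge c_n/2>0$ for large $n$.

Finally, define a bounded operator $J:H\to W$ by $Je_j=u_j$, and put $T=S+J$. Then $T:H\to C(\Omega)$ is compact. Its range is dense because $\|Te_j-u_j\|\le\|u_j\|/j$. For $v\ne0$ we have $P(f+Tv)=G(f+Jv,v)$, so $V=T(H)$ fulfils $(iv)$, $1)$ and $2)$. Property $3)$ follows from \S\ref{thermo} and the density of $W$, since $\mu_{f+g}(w)$ is a derivative of the pressure and $h(\mu_{f+g})=P(f+g)-\mu_{f+g}(f+g)$.

\medskip
$\bullet$ \emph{$(i)\Rightarrow(v)$, with the same space $V$.} Fix $f,g,f_1,\dots,f_n$ and write $I=I_{f+g,(f_1,\dots,f_n)}$. Let $x_0$ belong to the effective domain of $I$, and put $N=\{t\in\R^n:\osc(\sum t_kf_k)=0\}$. By (\ref{rate}), the affine hull of this domain is $x_0+N^\perp$. The function
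\[
L(t)=P\Big(f+g+\sum t_kf_k\Big)-P(f+g)-t\cdot x_0
\]
is invariant under translations by $N$. On $N^\perp$ it is analytic with positive definite Hessian, by $1)$ and $2)$, and its Legendre-Fenchel transform is $I(x_0+\cdot)$. So $\nabla L$ is an analytic diffeomorphism of $N^\perp$ onto an open subset of $N^\perp$. Let $t(\cdot)$ be its inverse. By \S\ref{convex}, $t(x)$ is defined whenever $x_0+x$ is in the relative interior of the domain. There $I(x_0+x)=t(x)\cdot x-L(t(x))$, which is analytic, with Hessian inverse to that of $L$ at $t(x)$.

\medskip
$\bullet$ \emph{$(i)\Rightarrow(iii)$, and each of $(iii)$, $(iv)$, $(v)$ implies $(ii)$.} The first implication follows from $1)$. Each of the three conditions gives $g$ such that $t\mapsto P(f+g+tw)$ is differentiable on $\R$ for all $f,w\in W$. For $(v)$, this is because a corner would make $I_{f+g,(w)}$ affine on a non-trivial interval. The pairs $(f+g,w)$ are dense in $C(\Omega)^2$.

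\medskip
$\bullet$ \emph{$(ii)\Rightarrow(i)$.} Let $\mathcal G$ be the closure of $\{(\nu,h(\nu)):\nu\in\sE\}$ in $K\times\R$. Let $\nu_+,\nu_-\in\sE$ be distinct, with midpoint $m$. We claim that $(m,h(m))\in\mathcal G$.

Choose $g,u\in C(\Omega)$ with $\nu_\pm(g)=\pm1$ and $\nu_\pm(u)=h(\nu_\pm)$. Metrize $K$ by $\sum2^{-j}|\mu(g_j)-\mu'(g_j)|$, with $(g_j)$ dense in the unit ball of $C(\Omega)$. The distance $d(\mu)$ from $\mu$ to the segment $[\nu_-,\nu_+]$ is then continuous and convex.

Let $0<\varepsilon<1/25$. Consider the function equal to $\min\{-h(\mu)-d(\mu),-\mu(u)\}$ on $K$ and to $-\mu(u)$ on $\cM\setminus K$. It is bounded and lower semi-continuous, and its value at $\nu_\pm$ is $-h(\nu_\pm)$. So it has a continuous minorant $\beta$ with $\beta(\nu_\pm)>-h(\nu_\pm)-\varepsilon$. Apply Lemma \ref{kac} with $\Psi(\mu,b)=d(\mu)+b$. For large $N$ the function $f=\beta_N$ satisfies, for all $\mu\in K$,
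\[
h(\mu)+\mu(f)+d(\mu)\le\varepsilon,\qquad\mu(f)\le-\mu(u),\qquad h(\nu_\pm)+\nu_\pm(f)\ge-\varepsilon.
\]
By $(ii)$ there are $f'$ and $g'$, within $\varepsilon$ of $f$ and $\sqrt\varepsilon\,g$ respectively, such that $p(t)=P(f'+tg')$ is differentiable on $]-1,1[$. We have
\[
p(0)\le2\varepsilon<\sqrt\varepsilon-3\varepsilon\le p(\pm1),
\]
so $p'(t_0)=0$ for some $t_0\in\ ]-1,1[$. Let $\nu$ be an ergodic equilibrium state for $f'+t_0g'$. Then $\nu(g')=0$, and
\[
h(\nu)+\nu(f)\ge p(t_0)-\varepsilon\ge h(m)+m(f'+t_0g')-\varepsilon\ge-4\varepsilon.
\]
Consequently $|\nu(g)|\le\sqrt\varepsilon$, $d(\nu)\le5\varepsilon$ and $h(\nu)\ge\nu(u)-4\varepsilon$. As $\varepsilon\to0$, the first two inequalities force $\nu\to m$. Since $m(u)=h(m)$, the third one and upper semi-continuity give $h(\nu)\to h(m)$. This proves the claim.

By passing to the limit, the compact set $\mathcal G$ is stable under midpoints, hence convex. By \S\ref{thermo}, each point $(\mu,h(\mu))$ is the barycentre of a probability measure on $\mathcal G$, so it belongs to $\mathcal G$.

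\medskip
$\bullet$ \emph{$(i)\Leftrightarrow(vi)$.} The direct implication is recalled in \S\ref{ld}. For the converse, put $e(\mu)=h(\mu)+\mu(f_0)-P(f_0)$. Choose sequences $(\mu_j)$ in $K$ and $(\nu_j)$ in $\sE$ such that the points $(\mu_j,h(\mu_j))$ are dense in the graph of $h$ and the points $(\nu_j,h(\nu_j))$ are dense in $\mathcal G$.

Let $\Lambda_n$ be the probability measure proportional to $\sum_{j\le n}\exp(ne(\mu_j))\delta_{\mu_j}$ for even $n$, and to $\sum_{j\le n}\exp(ne(\nu_j))\delta_{\nu_j}$ for odd $n$. For each $g\in C(\Omega)$,
\[
\frac1n\log\sum_{j\le n}\exp\big(n(e(\mu_j)+\mu_j(g))\big)\to\sup_j\{e(\mu_j)+\mu_j(g)\}=P(f_0+g)-P(f_0).
\]
The same holds for $(\nu_j)$, because ergodic equilibrium states exist. So the normalizing constants are $\exp(o(n))$, and $(\Lambda_n,1/n)$ generates the pressure at $f_0$. Let $I$ be the rate function given by $(vi)$.

The upper bound for $\{\mu_j\}$, along even $n$, gives $e(\mu_j)\le-I(\mu_j)$. The lower bound for an open set $O\ni\mu_j$, along odd $n$, gives $-I(\mu_j)\le\sup_{O\cap\sE}e$. With upper semi-continuity, these inequalities show that $(\mu_j,h(\mu_j))\in\mathcal G$ for all $j$, which proves (D).
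\end{proof}

\begin{proof}[Proof of Theorem \ref{origin}]
Condition $(ii)$ gives the uniqueness of the equilibrium state by \S\ref{thermo}. It also gives condition $(ii)$ of Theorem \ref{main}, hence (D).

Assume $(i)$, and let $(u_j)$ be dense in the unit sphere of $C(\Omega)$. We construct linear maps $S_n:\R^n\to C(\Omega)$ and tame functions $F_n$, $2^{-n}$-attainable from $S_n$, such that $\partial^2_vF_n>0$ whenever $\osc(S_nv)>0$. Start with $S_1=0$, $F_1=0$, $\varepsilon_1=1/2$ and $c_0=1$.

At stage $n$, compactness gives $c_n\in\ ]0,c_{n-1}]$ such that $\partial_v^2F_n(y)\ge c_n$ for all real $y,v$ with $|y|,|v|\le n$ and $\osc(S_nv)\ge1$. Put $\eta_n=2^{-n-3}c_n$. Apply Lemma \ref{step0} with $u=u_{n+1}$, $Q=\{y\in\C^n:|y|\le n\}$, $\delta'=2^{-n-1}$ and $\eta=\eta_n$ to obtain $S_{n+1}$ and $F_{n+1}$. Then choose $\varepsilon_{n+1}\in\ ]0,2^{-n-1}]$ so that
\[
|F_{n+1}(y,t)-F_{n+1}(y,0)|\le\eta_n\quad\textrm{for }y\in Q,\ t\in\C,\ |t|\le n\varepsilon_{n+1}.
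\]

We have $\|S_{n+1}\pi_{n+1}-S_n\pi_n\|\le2^{-n}+\varepsilon_{n+1}$, so $S_n\pi_n$ converges in norm to a compact operator $T$. Its range is dense, because $\|\varepsilon_j^{-1}Te_j-u_j\|\le2^{1-j}$ for $j\ge2$.

The entire functions $G_n=F_n\circ\pi_n$ satisfy $|G_{n+1}-G_n|\le2\eta_n$ on the ball of radius $n$ of $H_\C$. They converge to an entire function $G$, with $|G-G_n|\le c_n/4$ on that ball. Since $|F_n(y)-p_{S_n}(y)|\le2^{-n}|y|$, we have $G(v)=P(f_0+Tv)-P(f_0)$ on $H$. Thus $V=T(H)$ fulfils $(ii)$.

Let $v,v'\in H$ with $\osc(Tv')>0$. After rescaling $v'$, we have $\osc(S_n\pi_nv')\ge1$ for large $n$. Cauchy's inequality then gives $\partial^2_{v'}G(v)\ge c_n/2>0$ for large $n$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mme}]
Theorem \ref{origin} with $f_0=0$ gives $(i)\Rightarrow(iv)$. The implication $(iv)\Rightarrow(iii)$ is trivial, and $(iii)\Rightarrow(ii)$ follows from \S\ref{thermo}. Finally, $P$ is Gateaux differentiable at each function with a unique equilibrium state (\cite{Co}, \S2.2). So $(ii)$ implies condition $(ii)$ of Theorem \ref{main}, hence (D). As the subspace contains $0$, we obtain $(i)$.
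\end{proof}

\begin{proof}[Proof of Proposition \ref{segment}]
Choose a continuous strictly increasing function $q$ on $]1,+\infty[$ with $\int s\,dq(s)<+\infty$ and $q'=0$ almost everywhere on $[2,3]$. Let $p$ be a primitive of $q$. The intercepts $p(s)-sq(s)$ are bounded, and they are non-negative after adding a constant to $p$. By Theorem \ref{thKQ} there are a full shift and $w$ such that, for $s>1$, $P(sw)=p(s)$ and $sw$ has a unique equilibrium state $m_s$. Note that $m_s(w)=q(s)$.

Let $g$ be as in the statement and put $\gamma(s)=m_s(g)$. Since $P$ is Lipschitz, for each $s\in[2,3]$ there is $C_s>0$ with
\[
P(sw+tg)\le p(s)+t\gamma(s)+C_st^2\qquad\textrm{for all }t\in\R.
\]
For $r\in[2,3]$, testing the left hand side with $m_r$ bounds it below by $p(r)+(s-r)q(r)+t\gamma(r)$. Optimizing in $t$ and using $p(s)-p(r)\le(s-r)q(s)$, we get
\begin{equation}\label{sing}
(\gamma(r)-\gamma(s))^2\le4C_s\,(r-s)(q(r)-q(s)).
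\end{equation}

Use $x=s+q(s)$ as a new variable. Both $s$ and $q$ are non-decreasing $1$-Lipschitz functions of $x$. If both have a positive derivative at $x$, then $q'(s(x))>0$, so $s(x)$ lies in a null set. But $ds/dx$ vanishes almost everywhere on the preimage of a null set. Hence $\frac{ds}{dx}\frac{dq}{dx}=0$ almost everywhere.

By (\ref{sing}), $\gamma$ as a function of $x$ has finite Dini derivatives everywhere and zero derivative almost everywhere. Such a function maps null sets, and the set where its derivative vanishes, to null sets. Its range is thus a null interval, so it is constant. Therefore $m_2(g)=m_3(g)$, which defines a closed hyperplane because $m_2\ne m_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{usc}]
Let $K$ be the Poulsen simplex, that is, the non-trivial metrizable Choquet simplex with dense extreme points. Let $a$ be a continuous affine function on $K$ with range $[-1,1]$, and put $k=2-|a|$. Choose distinct extreme points $\nu_j$ and numbers $c_j\in\ ]0,k(\nu_j)[$ such that the pairs $(\nu_j,c_j)$ are dense in $\{(\mu,c):0\le c\le k(\mu)\}$.

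Let $\Lambda_\mu$ be the representing measure of $\mu$ on the extreme points, and put $h(\mu)=\sum_jc_j\Lambda_\mu(\{\nu_j\})$. Each term is affine. It is also upper semi-continuous, because $\{\mu:\Lambda_\mu(\{\nu_j\})\ge t\}=t\nu_j+(1-t)K$ for $t\in[0,1]$. By Theorem \ref{thDS}, we may regard $K$ and $h$ as the simplex of invariant measures and the entropy map of a system.

As $k$ is positive and concave, $0\le h(\mu)<\int k\,d\Lambda_\mu\le k(\mu)$ for all $\mu$. The choice of the pairs $(\nu_j,c_j)$ now gives (D) and $P(f)=\max_K\{k(\mu)+\mu(f)\}$. Since $h<k$, no equilibrium state exists.

There is $w\in C(\Omega)$ with $a(\mu)=\mu(w)$ on $K$ (\cite{IP}, Proposition 2.1). Given $f$, the function $b(x)=\max\{\mu(f):\mu\in K,\ \mu(w)=x\}$ is concave on $[-1,1]$, and
\[
P(f+tw)=\max_{|x|\le1}\{tx+2-|x|+b(x)\}.
\]
Let $s$ be a supergradient of $b$ at $0$. The maximum equals $2+b(0)$ whenever $|t+s|\le1$, and it tends to $+\infty$ with $t$. So it is not real analytic on $\R$.
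\end{proof}

\appendix
\section{}

The first statement is the case of Theorem 2 of \cite{KQ} in which the prescribed number of ergodic equilibrium states is one. The second is part of the main theorem of \cite{DS}.

\begin{theorem}[Kucherenko-Quas]\label{thKQ}
Let $\alpha>0$ and let $p$ be a strictly convex differentiable function on $]\alpha,+\infty[$ whose tangent lines meet the vertical axis in a bounded subset of $[0,+\infty[$. There are a full shift on a finite alphabet and a continuous function $w$ such that, for all $s>\alpha$, $P(sw)=p(s)$ and $sw$ has a unique equilibrium state.
\end{theorem}

\begin{theorem}[Downarowicz-Serafin]\label{thDS}
Let $K$ be a metrizable Choquet simplex and let $h$ be the limit of a non-decreasing sequence of non-negative affine upper semi-continuous functions on $K$. There are a continuous self-map of a compact metrizable space and an affine homeomorphism from its set of invariant measures onto $K$ which carries the entropy map to $h$.
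\end{theorem}

\end{document}
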